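\documentclass[12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\zb{\bar z}
\def\zbd{\dot{\bar z}}
\def\rad{\mathrm{rad}}
\def\Im{\mathrm{Im}\,}
\def\cc{\mathrm{c.c.}}

\begin{document}

\title{On the Relativistic Motion of a Radiating Spinning Charge, to All Orders in Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive classical equations of motion, including radiation reaction, for a charge with gyromagnetic ratio $2$ and the multipole moments of the Kerr--Newman field. Earlier results stop at quadratic order in spin. We sum all orders: the self-field is the sum of two residues on a complex worldline. We then reduce the order in the manner of Landau and Lifshitz. In a constant magnetic field, provided spin times acceleration is small compared to mass, we prove that every non-trivial orbit loses energy, whatever its speed and polarization. Almost every orbit ends with the magnetic moment along the field. For polarized ultra-relativistic orbits the power is an explicit algebraic function, whose expansion in spin has a finite radius of convergence.
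\end{abstract}

\section{Introduction}

What becomes of a spinning charge that is left to radiate in a magnetic field? One expects it to spiral inward while its magnetic moment settles along the field. To show this we need to know how the radiation acts back on both the orbit and the spin.

Without spin the matter is well understood. Dirac \cite{Dirac} found that, once its mass is renormalized, a point charge responds to its own radiative field $F_\rad=\frac12(F_{\rm ret}-F_{\rm adv})$. This gives\footnote{We use Gaussian units, $c=1$, signature $(+,-,-,-)$ and $\epsilon^{0123}=1$. We write $(v\wedge w)^{\mu\nu}=v^\mu w^\nu-v^\nu w^\mu$, $(Bv)^\mu=B^{\mu\nu}v_\nu$, $(v\cdot B)^\nu=v_\mu B^{\mu\nu}$ and $B\cdot C=\frac12B_{\mu\nu}C^{\mu\nu}$. The dual is $*B^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}B_{\rho\sigma}$, and $B^\pm=\frac12(B\mp i*B)$ are the self-dual and anti-self-dual parts. Products of complex vectors are bilinear.}
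\beq
m\dot u=qFu+\tfrac23q^2\left[\ddot u-(u\cdot\ddot u)u\right].\label{LD}
\eeq
This equation has runaway solutions. Landau and Lifshitz \cite{LL} removed them by evaluating the last term on the non-radiating orbit. Spohn \cite{Spohn} showed that this is the leading approximation to the flow on the manifold of physical solutions.

Spin has proved harder. Bhabha and Corben \cite{BC} extended (\ref{LD}) to a point dipole, and Barut and \"Unal \cite{BU} extended it to the Barut--Zanghi electron \cite{BZ}. Kar and Rajeev \cite{KR} proposed a Landau--Lifshitz version of the latter, and checked that planar orbits of one polarization lose energy in a magnetic field. Their proposal was not derived. Its reaction force is also odd in the spin tensor, so the same computation gives a gain of energy for the opposite polarization.

More recently the self-force has been derived order by order in spin. Jakobsen \cite{Jakobsen} obtained the linear order. Elkhidir, Sergola and Vives Matasan \cite{ESV} reached quadratic order for the $\sqrt{\rm Kerr}$ particle, the charge whose field at rest is the electromagnetic field of the Kerr--Newman solution. This is the highest order known to us, and the formulas are already long.

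But the Kerr--Newman field is a Coulomb field centered at an imaginary point \cite{Newman}. Guevara et al.\ \cite{Worldsheet} and Kim, Kim and Lee \cite{KKL} turned this observation into an action for a non-radiating particle on a complex worldline. Also, the Li\'enard--Wiechert potential has long been known to be a residue \cite{Sommerfeld}. (The continuation of the spinless equation (\ref{LD}) to complex space-time is studied in \cite{Davidson}.)

In this paper we combine these two ideas to obtain the self-force and self-torque of the $\sqrt{\rm Kerr}$ particle to all orders in spin, Eq.~(\ref{self}). In a weak field they reduce to spherical Bessel functions, Eq.~(\ref{bessel}). In a constant magnetic field we prove that the multipole series converges and that energy is dissipated, with no restriction to planar or polarized orbits, and we find the final state. We also obtain the power radiated by polarized orbits, Eqs.~(\ref{polar}) and (\ref{W}).

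Three limitations should be stated. The multipole moments do not fix the terms of the action that are quadratic in the field. We use a simple choice that agrees with the standard one through quadratic order in spin, and the higher coefficients refer to this choice. Next, we take Dirac's prescription and the reduction of order as given; we do not prove an analogue of Spohn's theorem. Finally, the theory is classical. For an electron, quantum corrections are as large as the spin effects.

\section{Non-Radiating Spinning Charge on a Complex Worldline}

The state of the particle consists of a position $x$, a timelike momentum $p$, and a spin length vector $y$ with
\beq
p\cdot y=0,\qquad p^2y^2=-s^2 .
\eeq
Here $s>0$ is the magnitude of the spin, so there are ten independent variables. The spin tensor and the complex position are
\beq
S=*(y\wedge p),\qquad z=x+iy .
\eeq
Let $e_0,\dots,e_3$ be an oriented orthonormal frame with $p=|p|e_0$ and $y=se_3/|p|$.

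In a source-free region $F^\pm$ are closed forms, and so have potentials $A^\pm$. Our lagrangian is
\beq
L=-p\cdot\dot x+s\,e_1\cdot\dot e_2-q\left[A^+(z)\cdot\dot z+\cc\right]+H,\label{L}
\eeq
\beq
H=\frac{p^2-m^2}{2m}+2m\,\phi\cdot\bar\phi,\qquad \phi=\frac qmF^+(z)\,y .
\eeq
$H$ is conserved. Its value only fixes the mass, and we set it to zero. Fields at complex points are defined by their Taylor series in $y$.

Without the term $\phi\cdot\bar\phi$, this is the model of \cite{KKL}. Terms of that type are mentioned in \cite{Kim}. We will see that our coefficient gives the standard Compton amplitude at quadratic order in spin, and makes the motion in a constant field elementary.

Each order in $y$ is an ordinary real multipole coupling, because up to a total derivative
\beq
A^+(z)\cdot\dot z+\cc=A(x)\cdot\dot x+\Big[i\int_0^1d\kappa\,F^+_{\mu\nu}(x+i\kappa y)\,y^\mu(\dot x+i\kappa\dot y)^\nu+\cc\Big].
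\eeq
Under a change of the field by a source-free wave $\delta A$,
\beq
\delta L=-q\left[\delta A^+(z)\cdot\dot z+D\cdot\delta F^+(z)\right]+\cc,\qquad D=2\,y\wedge\bar\phi .\label{source}
\eeq
Thus the self-dual part of a wave sees a charge $q$ and a dipole $qD$ moving along $z(\tau)$.

The equations of motion, derived in the Appendix, are
\beq
\dot p=f+\bar f,\qquad \dot S+\dot x\wedge p=y\wedge h,\qquad p\cdot\dot x=\frac{p^2}m+y\cdot h,\label{eom}
\eeq
where
\beq
f_\lambda=q\left[F^+_{\lambda\nu}\dot z^\nu+D\cdot\partial_\lambda F^+\right],\qquad h=if+2qF^+\bar\phi+\cc\label{fh}
\eeq
and $F^+$ is evaluated at $z$. They determine the velocities uniquely if $|qF|s\ll m^2$ in the rest frame.

\section{A Non-Radiating Spinning Charge in a Constant Magnetic Field}

Let $\Omega=qF/m$ be constant. Then (\ref{eom}) is solved by
\beq
\dot p=\Omega p,\qquad \dot y=\Omega y,\qquad \dot x=\frac pm-*\Omega\,y .\label{helix}
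\eeq
To check this, note that $\Omega^+$ and $\Omega^-$ commute, so their product is real. Equation (\ref{helix}) gives $\dot z=p/m+2i\Omega^-y$, and hence
\[
f=\Omega^+p+2im\,\Omega^+\Omega^-y,\qquad f+\bar f=\Omega p,\qquad h=*\Omega\,p .
\]
Since $*$ is the complex structure of the Lorentz algebra, $\dot S=(*\Omega y)\wedge p+y\wedge(*\Omega p)$. All three equations follow. Spin and momentum rotate together, so the gyromagnetic ratio is $2$.

Now take a magnetic field along the third axis, with $\omega=qB/m>0$. For any vector $v$ put $v_c=v^1+iv^2$ and $v_\pm=v^0\pm v^3$. Then
\beq
(\Omega v)_c=-i\omega v_c,\qquad (*\Omega v)_\pm=\pm\omega v_\pm ,\label{eigen}
\eeq
and the other components vanish. The momentum
\beq
P=p-qFx-q*Fy
\eeq
is conserved. In particular so are the energy $E=P^0=p^0-qBy^3$ and $P^3=p^3-qBy^0$.

Every orbit is a helix with drift velocity $V=(E,0,0,P^3)/m$. A shift of $\tau$ acts on $z$, $\zb$ and $D$ as a single Poincar\'e transformation, a rotation about the axis of the helix combined with a translation along $V$. We call this the helical symmetry.

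Let $\perp$ denote the components in the $12$ plane, with their Euclidean norm. The condition $H=0$ reads
\beq
p^2=m^2+q^2B^2\left(y^2+2y_\perp^2\right).\label{shell}
\eeq
The energy in the drift frame, $M=[E^2-(P^3)^2]^{1/2}$, then satisfies
\beq
M^2=m^2+p_\perp^2-2qBS^{12}+q^2B^2y_\perp^2 .\label{M}
\eeq

\subsection{Admissible Orbits}

Fix an energy $M_0\ge2m$, which may be arbitrarily large, and put
\beq
\chi=\frac{s\,\omega M_0}{m^2}.
\eeq
This bounds, roughly, the spin length times the proper acceleration. Let $\gamma$ be the value of $p^0/|p|$ in the frame where $p^3=0$. We call a state \emph{admissible} if
\beq
H=0,\qquad \tfrac12m\le|p|\le2m,\qquad \gamma\le2M_0/m,\qquad M\le M_0 .
\eeq
From now on $\chi$ is smaller than a sufficiently small absolute constant, and the constants in $O(\chi)$ are absolute.

In that frame $\omega|y^\mu|\le4\chi$. Hence $|p|=m[1+O(\chi^2)]$ and $M=m\gamma[1+O(\chi)]$, so the bounds on $|p|$ and $\gamma$ are never saturated. A curve of states that keeps $H=0$ can therefore leave the admissible set only by increasing $M$. Modulo translations and boosts along the field, the admissible set is compact and four-dimensional. Its coordinates are the transverse velocity and the direction of the spin, with $|p|$ fixed by (\ref{shell}).

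\section{The Equation of Motion with Radiation, to All Orders in Spin}

Following Dirac, we put $F=F_{\rm ext}+F_\rad$ in (\ref{eom}). This prescription agrees with the dimensional regularization used in \cite{Jakobsen,ESV}; see the supplement of \cite{Jakobsen}. Our task is to find $F^+_\rad$ near the point $z(\tau)$.

The radiative potential of a conserved current $J$ is the convolution of $J$ with $\Delta(X)={\rm sgn}(X^0)\,\delta(X^2)$, and $\Box\Delta=0$. Put $\Phi(R)=-1/R^2$. For a real analytic timelike worldline, a nearby real point $X$, and an analytic function $\psi$,
\beq
\int d\sigma\,\psi(\sigma)\,\Delta(X-x(\sigma))=\oint\frac{d\sigma}{2\pi i}\,\psi(\sigma)\,\Phi(X-x(\sigma)).\label{res}
\eeq
The contour runs counterclockwise around the retarded and advanced times. Indeed, the residue at each is $\psi/(2R\cdot\dot x)$ with $R=X-x$, and $R\cdot\dot x$ is positive at the first and negative at the second. The right side is analytic in $X$, even on the worldline. Differentiating in $X$ extends (\ref{res}) to multipoles of every order.

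Let $b$ be a constant self-dual bivector. Then
\beq
b\cdot F_\rad(X)=\int d^4X'\,J^\nu(X')\,\delta A_\nu(X'),\qquad \delta A^\nu(X')=b^{\mu\nu}(\partial_\mu\Delta)(X-X').
\eeq
This $\delta A$ is a source-free wave, so we may use (\ref{source}). Up to sign, its field strength is $bT+Tb$, where $T_{\mu\nu}=\partial_\mu\partial_\nu\Delta$ is symmetric and traceless. For any such $T$,
\[
*(bT+Tb)=-(*b\,T+T*b),
\]
as one sees at once for diagonal $T$, and then in general by covariance and linearity. So the wave is \emph{anti}-self-dual, and only the conjugate term of (\ref{source}) contributes.

Now expand that term in powers of $y$, apply (\ref{res}) to each order, and sum the Taylor series under the contour integral. With $R=X-\zb(\sigma)$ and $\partial=\partial/\partial R$ we obtain
\begin{align}
F^+_\rad(X)&=q\oint\frac{d\sigma}{2\pi i}\left[\partial\wedge(\zbd-\partial\cdot\bar D)\right]^+\Phi(R)\nonumber\\
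&=q\oint\frac{d\sigma}{2\pi i}\left[\frac{2R\wedge\zbd-4\bar D}{(R^2)^2}-\frac{8R\wedge(\bar DR)}{(R^2)^3}\right]^+ .\label{self}
\end{align}
For complex $\sigma$, $\zb(\sigma)$ means $x(\sigma)-iy(\sigma)$, and $\bar D$ is continued in the same way.

\emph{Equations (\ref{eom}) and (\ref{fh}), with the self-field (\ref{self}) added to the external field, are the equations of motion to all orders in spin.}

The charge at $z$ is pushed by the field of the charge at $\zb$. For slow motion these are separated by $2iy$, so the two poles lie near the imaginary delays $\tau-\sigma=\pm2is/m$. The integral is the sum of these two residues.

For an analytic worldline, choose a disc about $\tau$ in whose closure $(x(\tau)-x(\sigma))^2$ vanishes only at $\sigma=\tau$. For small enough $y$, Rouch\'e's theorem places exactly two zeros of $R^2$ in the disc, and the integrand is analytic in $y$ on its boundary. So the multipole series converges to (\ref{self}). For a worldline that is merely smooth, (\ref{self}) generates the series, each order being a residue at $\sigma=\tau$. At order zero it gives $F_\rad=\frac23q\,\ddot u\wedge u$, which is (\ref{LD}).

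\subsection{Reduction of Order}

Given a state $(x,p,y)$, compute (\ref{self}) along the non-radiating orbit through that state. Insert the result in (\ref{eom}), solve for the velocities, and keep the terms of order zero and one in $F_\rad$. We call the outcome the \emph{reduced equations}. They are first-order ordinary differential equations for the same ten variables, and need no further initial data. For $s=0$ they give the Landau--Lifshitz equation.

A free particle does not run away. Its orbit is straight, with $y$ constant and $D=0$. The integrand of (\ref{self}) is then a rational function that decays faster than $1/\sigma$ and has no poles outside the contour. So $F_\rad=0$.

\subsection{Weak Fields}

Let us work to first order in the external field, in the rest frame, and put $a=|\mathbf y|$. The electric part of $F^+$ is $\mathbf G=\frac12(\mathbf E-i\mathbf B)$, evaluated at $(\tau,i\mathbf y)$. Its magnetic part is $i\mathbf G$. Equation (\ref{solved}) of the Appendix gives
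\beq
\dot{\mathbf p}=q(\mathbf G+\bar{\mathbf G}),\qquad \dot{\mathbf z}=\frac{\mathbf p}m+\frac{2q}m\,\mathbf y\times\bar{\mathbf G}.\label{lin}
\eeq
Also
\[
2m\,\phi\cdot\bar\phi=\frac{2q^2}m\left[2(\mathbf y\cdot\mathbf G)(\mathbf y\cdot\bar{\mathbf G})-a^2\,\mathbf G\cdot\bar{\mathbf G}\right].
\]
So the source of $F^+_\rad$ is equivalent to an electric dipole at $-i\mathbf y$, namely $\mathbf d=q\,\delta\bar{\mathbf z}+(2q^2/m)[2\mathbf y(\mathbf y\cdot\mathbf G)-a^2\mathbf G]$. By (\ref{lin}),
\beq
\ddot{\mathbf d}=\frac{q^2}m\left[\bar{\mathbf G}+\mathbf G+2\,\mathbf y\times\dot{\mathbf G}+4\,\mathbf y(\mathbf y\cdot\ddot{\mathbf G})-2a^2\ddot{\mathbf G}\right].\label{d}
\eeq

This formula contains the Compton amplitudes. The term $\bar{\mathbf G}$ gives the helicity-reversing amplitude, which depends on spin only through the imaginary displacements. For the other terms take $\mathbf G\propto\varepsilon_1e^{-i\nu\tau}$ and contract with $\varepsilon_2$, where $\varepsilon_1^2=\varepsilon_2^2=0$. The Gram determinant of $\mathbf y,\varepsilon_1,\varepsilon_2$ turns the result into
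\[
\varepsilon_1\cdot\varepsilon_2\left(1+w+\tfrac12w^2\right),\qquad w=-2i\nu\,\frac{\mathbf y\cdot(\varepsilon_1\times\varepsilon_2)}{\varepsilon_1\cdot\varepsilon_2}.
\]
This is the standard factor $e^w$ \cite{AHH,Cangemi} through quadratic order, beyond which $e^w$ has a spurious pole. Matching to this amplitude is also how the action of \cite{ESV} is fixed.

The radiative Hertz vector of the dipole, at separation $\mathbf r$, is
\[
\frac{\mathbf d(\tau-r)-\mathbf d(\tau+r)}{2r}=-\big\langle\dot{\mathbf d}(\tau+\mathbf n\cdot\mathbf r)\big\rangle ,
\]
the average being over unit vectors $\mathbf n$. Hence
\[
\mathbf G_\rad=\tfrac12\big\langle\dddot{\mathbf d}-\mathbf n(\mathbf n\cdot\dddot{\mathbf d})+i\,\mathbf n\times\dddot{\mathbf d}\big\rangle
\]
at the same argument. Setting $\mathbf r=2i\mathbf y$ and doing the average,
\beq
\mathbf G_\rad=\frac{j_1(Z)}Z\,\dddot{\mathbf d}_{L}+\frac12\Big[j_0(Z)-\frac{j_1(Z)}Z\Big]\dddot{\mathbf d}_{T}-\frac{j_1(Z)}{2a}\,\mathbf y\times\dddot{\mathbf d},\qquad Z=2a\frac d{d\tau}.\label{bessel}
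\eeq
Here $j_0,j_1$ are spherical Bessel functions, and $L,T$ denote the parts along and across $\mathbf y$.

Adding $\mathbf G_\rad$ to $\mathbf G$ in (\ref{lin}) gives the reduced equations to all orders in spin. The leading terms are the force $\frac{2q^3}{3m}[\dot{\mathbf E}+(\mathbf y\cdot\nabla)\dot{\mathbf B}]$ and the familiar torque $\frac23\boldsymbol\mu\times\dddot{\boldsymbol\mu}$ on the magnetic moment $\boldsymbol\mu=q\mathbf y$.

\section{Radiating Particles of Arbitrary Polarization in a Magnetic Field}

We now return to the full dependence on the field, and prove the following.

\begin{quote}
\emph{There is an absolute constant $\chi_0>0$ such that for $\chi\le\chi_0$:}

\emph{(a) The multipole series of the self-field converges at every admissible state. A solution of the reduced equations that starts at an admissible state exists and remains admissible for all $\tau>0$.}

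\emph{(b) $E$ and $M$ are strictly decreasing, unless $p_\perp=y_\perp=0$.}

\emph{(c) The velocity tends to a constant along the field, and the magnetic moment becomes parallel or antiparallel to the field. The initial states that end antiparallel form a set of measure zero.}
\end{quote}

The geometric input is proved in the Appendix. Put $\delta=1/(\omega\gamma)$. On an admissible helix, for real $\tau$,
\beq
\pm\Im z(\tau\pm i\delta)\quad\text{and}\quad\pm\Im\zb(\tau\pm i\delta)\quad\text{are future timelike.}\label{tube}
\eeq
The contour in (\ref{self}) may be taken to be the boundary of the strip $|\Im(\tau-\sigma)|<2\delta$, and the multipole series converges to this integral. In particular the reduced equations are analytic near the admissible set.

We first show that they preserve the mass shell (\ref{shell}). For any fixed source-free field $F'$, the flow in $F_{\rm ext}+F'$ conserves the corresponding $H$. To first order in $F'$, the rate of change of $H[F_{\rm ext}]$ is therefore
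\[
\frac d{d\tau}\left[qD\cdot F'^+(z)+\cc\right],
\]
evaluated along the unperturbed helix. When $F'$ is the radiative field of that helix, the bracket is constant by the helical symmetry. So $H[F_{\rm ext}]=0$ is preserved.

\subsection{The Loss of Energy}

The first equation of (\ref{eom}) gives $\dot P=f_1+\bar f_1$. Here $f_1$ is (\ref{fh}) with $F^+_\rad$ in place of $F^+$, and with $\dot z$ and $D$ taken from the helix. For a constant real vector $\xi$ in the $03$ plane,
\beq
\xi\cdot f_1=q^2\oint\frac{d\sigma}{2\pi i}\left[\partial\wedge(\zbd-\partial\cdot\bar D)\right]^+\cdot\left[\xi\wedge\dot z+D\,\xi\cdot\partial\right]\Phi(R).\label{work}
\eeq
Barred quantities are evaluated at $\sigma$, unbarred ones at $\tau$, and $R=z(\tau)-\zb(\sigma)$.

We resolve this into plane waves, as Schwinger \cite{Schwinger} did for a spinless charge. By the helical symmetry the integrand depends only on $t=\tau-\sigma$. On the line $\Im t=\pm2\delta$ we may therefore take $\Im\tau=\pm\delta$ and $\Im\sigma=\mp\delta$, and average over one period of $\tau$. By (\ref{tube}), $\pm\Im R$ is then future timelike, so
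\beq
\Phi(R)=\frac1{4\pi}\int\frac{d^3k}{|\mathbf k|}\,e^{ik\cdot R},\qquad k^0=\pm|\mathbf k| .
\eeq
This converges exponentially, and uniformly along the line. In (\ref{work}) the line $\Im t=\pm2\delta$, traversed from left to right in $t$, enters with the sign $\pm$.

Define Fourier coefficients by
\beq
(\dot z+ik\cdot D)\,e^{ik\cdot z}=\sum_nC_n(k)\,e^{i(k\cdot V-n\omega)\tau}.
\eeq
The integral over $\sigma$ produces $2\pi\,\delta(k\cdot V-n\omega)\,\bar C_n$. On the support of this delta function $k\cdot C_n=0$, since $k\cdot\dot z\,e^{ik\cdot z}$ is a total derivative.

Let $\varepsilon(k)$ be the circular polarization for which $k\wedge\varepsilon$ is self-dual, with $\varepsilon\cdot\bar\varepsilon=-1$. Put $c_n=\varepsilon\cdot C_n$. Then
\[
(ik\wedge\bar C_n)^+=-i\,\bar c_n\,k\wedge\varepsilon .
\]
The $n$th harmonic of $(k\wedge\varepsilon)\cdot(\xi\wedge\dot z+i\xi\cdot k\,D)\,e^{ik\cdot z}$ is
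\[
(\xi\cdot k)\,c_n-(\xi\cdot\varepsilon)\,k\cdot C_n=(\xi\cdot k)\,c_n .
\]
Collecting the factors and adding the complex conjugate,
\beq
\frac d{d\tau}(\xi\cdot P)=-\frac{q^2}{2\pi}\sum_{n\ne0}\int d^3k\,\frac{\xi\cdot k}{k^0}\,\delta(k\cdot V-n\omega)\,|c_n(k)|^2,\label{flux}
\eeq
where $k^0$ has the sign of $n$. This is the radiated flux, the two signs of $n$ corresponding to the two helicities.

For future timelike $\xi$ the right side is never positive. Taking $\xi$ along the time axis or along $V$, we see that neither $E$ nor $M$ can increase. By Section 3.1 the state remains admissible, and compactness gives existence for all $\tau>0$. This proves (a).

For (b) it is enough to look at the first harmonic emitted along the field. Go to the drift frame, where $V=(\Gamma,0,0,0)$ and $\Gamma=M/m$. By (\ref{eigen}),
\[
\dot z_c=\dot x_c+\omega y_c,\qquad \bar\phi^1+i\bar\phi^2=-\tfrac i2\omega y_c,\qquad \bar\phi_\pm=\pm\tfrac i2\omega y_\pm .
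\]
For $k=\frac\omega\Gamma(1,0,0,-1)$ we have $\varepsilon\propto(0,1,i,0)$. For $k=-\frac\omega\Gamma(1,0,0,1)$ we have $\varepsilon\propto(0,1,-i,0)$. Up to non-zero factors, the two amplitudes are
\beq
c_1\propto\dot x_c+\omega y_c\Big(1+\frac{2\omega y_+}\Gamma\Big),\qquad
\bar c_{-1}\propto\dot x_c-\omega y_c\Big(1-\frac{2\omega y_-}\Gamma\Big).\label{axis}
\eeq
Their difference is $2\omega y_c(1+2\omega y^3/\Gamma)$, and $\omega y^3/\Gamma=O(\chi)$. So both vanish only if $y_c=\dot x_c=0$. Otherwise (\ref{flux}) is strictly negative, by continuity in $k$. This proves (b).

\subsection{The Final State}

Consider the flow modulo translations and boosts along the field. It stays in a compact set, and $M$ is a Lyapunov function. The derivative $\dot M$ vanishes only at the two points with $p_\perp=y_\perp=0$. Being isolated fixed points of the rotation symmetry, they are equilibria. By LaSalle's principle every solution converges to one of them.

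By (\ref{flux}), the rate of change of the rapidity of $V$ is at most $-\dot M/M$ in magnitude. This is integrable, so the velocity along the field converges too.

Near the antiparallel equilibrium use the coordinates $v=(p_\perp,y_\perp)$. Write
\[
\dot v=\mathsf Av+O(|v|^2),\qquad M=M_*+\tfrac12v^T\mathsf Kv+O(|v|^3),
\]
the linear term of $M$ being absent by rotation symmetry. To leading order $c_{\pm1}(k)$ are linear in $v$, and by (\ref{axis}) these linear forms have no common zero other than $v=0$. Hence $\dot M\le-C|v|^2$ for small $v$, with $C>0$. So $\mathsf{KA}+\mathsf A^T\mathsf K$ is negative definite.

The inertia theorem \cite{OS} states that in this situation $\mathsf A$ has no imaginary eigenvalues, and has as many eigenvalues with positive real part as $\mathsf K$ has negative ones. Now tilt the spin by an angle $\theta$, keeping $p_\perp=0$. By (\ref{M}),
\[
M^2=m^2+2m\omega s\cos\theta+\frac{m^2\omega^2s^2}{p^2}\sin^2\theta .
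\]
For small $\chi$ this has negative second derivative at $\theta=0$. So the equilibrium is hyperbolic and unstable. Its stable manifold has positive codimension, and therefore measure zero. This proves (c).

\subsection{Spin-Polarized Orbits}

Planar orbits with the spin along the third axis remain so, by reflection symmetry. Let $y=(0,0,0,a)$, where now $a$ has a sign: $a>0$ when the magnetic moment is along the field. Put $u=|p_\perp|/m$ and $\Gamma=E/m$. By (\ref{shell}),
\[
(\Gamma+a\omega)^2=1+u^2-a^2\omega^2 .
\]
The contractions in (\ref{work}) are done in the Appendix. With
\[
\ell^2=\frac{4u^2}{\omega^2}\sin^2\frac{\omega t}2,\qquad Q=\Gamma^2t^2+4a^2-\ell^2,
\]
the result, at any speed, is
\begin{align}
\frac{dE}{d\tau}=-2q^2\oint\frac{dt}{2\pi i}\bigg[&\frac{\Gamma t(\Gamma^2-u^2\cos\omega t)+2au^2\sin\omega t}{Q^2}\nonumber\\
&-\frac{4\omega a^2\Gamma t(\omega\ell^2+4a\Gamma)}{Q^3}+\frac{8\omega^2a^4\Gamma t(Q+3\ell^2)}{Q^4}\bigg].\label{polar}
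\end{align}
For $a=0$ this is Larmor's $-\frac23q^2u^2\omega^2\Gamma$.

In the ultra-relativistic limit the residues are algebraic. Let $u\to\infty$ with $a$ and $\alpha=u\omega$ fixed, and put
\[
\eta=a\alpha=\pm\frac{s\,|qB|\,|p_\perp|}{m^3}.
\]
Then $\Gamma^2-u^2\to1-2\eta$. In terms of $Y=\alpha^2t^2$, the limit of $\alpha^2Q$ is
\[
Q_\infty=4\eta^2+(1-2\eta)Y+\tfrac1{12}Y^2,\qquad\text{with discriminant}\quad\Lambda=1-4\eta+\tfrac83\eta^2 .
\]
Both poles map to the root of $Q_\infty$ that vanishes with $\eta$. The power per unit laboratory time becomes $\frac23q^2\alpha^2W(\eta)$, where
\[
W=3\,{\rm Res}\left[\frac{1+Y/2}{Q_\infty^2}-\frac{4\eta^2(Y+4\eta)}{Q_\infty^3}+\frac{24\eta^4Y}{Q_\infty^4}\right].
\]
The derivative of $Q_\infty$ is $[Y+6(1-2\eta)]/6$, so we may replace $Y$ by $-6(1-2\eta)$ in the numerators. The residues of $Q_\infty^{-2}$, $Q_\infty^{-3}$ and $Q_\infty^{-4}$ are $-\frac16\Lambda^{-3/2}$, $\frac1{24}\Lambda^{-5/2}$ and $-\frac5{432}\Lambda^{-7/2}$. Thus
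\beq
W(\eta)=\frac{1-3\eta}{\Lambda^{3/2}}+\frac{\eta^2(3-8\eta)}{\Lambda^{5/2}}+\frac{5\eta^4(1-2\eta)}{\Lambda^{7/2}}=1+3\eta+11\eta^2+44\eta^3+\cdots\label{W}
\eeq

For $s=\hbar/2$ the term $3\eta$ is $\pm\frac32\hbar|qB||p_\perp|/m^3$. This is the known spin-dependent correction to the synchrotron power of an electron \cite{ST}.

The series in (\ref{W}) has radius of convergence
\beq
\eta_c=\frac{3-\sqrt3}4\approx0.317,
\eeq
the smaller zero of $\Lambda$. There the two imaginary delays collide with another pair of zeros of $R^2$, and $W$ diverges. So, at least in this model, a bound on $\chi$ is needed for the multipole series to converge.

\section*{Appendix: Lagrangian Formalism and Complex Light Cones}

\subsection*{The Equations of Motion}

Under a Lorentz rotation $\delta e_A=\theta e_A$ of the frame, $\delta(s\,e_1\cdot\dot e_2)=\dot\theta\cdot S$, because $S=s\,e_1\wedge e_2$. So, up to a total derivative,
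\beq
\delta L=\delta x\cdot(\dot p-f-\bar f)-\delta y\cdot h-\delta p\cdot\Big(\dot x-\frac pm\Big)-\theta\cdot\dot S .
\eeq
The independent variations are translations, the rotations $(\delta p,\delta y)=(\theta p,\theta y)$, and the scaling $(\delta p,\delta y)=(p,-y)$. They give the three equations (\ref{eom}) in turn.

To solve for the velocities, put
\[
N=h-i\dot p=-2i\bar f+2q\left(F^+\bar\phi+F^-\phi\right).
\]
The self-dual part of the second equation of (\ref{eom}) is $(\dot z\wedge p)^+=(y\wedge N)^+$. The third equation, with $p\cdot y=0$, gives $p\cdot\dot z=p^2/m+y\cdot N$. Contracting the former with $p$ and using the latter,
\beq
\dot z=\frac pm+\frac1{p^2}\left[(y\cdot N)\,p+(p\cdot N)\,y-i*(y\wedge N)\,p\right].\label{solved}
\eeq
In the rest frame, with Hermitian norms, the last term has norm $s\|N\|/p^2$. The velocities enter $N$ only through $-2iqF^-\zbd$. So (\ref{eom}), which is a system of ten linear equations for ten velocities, is non-singular when $2|q|s\|F^-\|<p^2$. On the admissible set the ratio of the two sides is $O(\chi)$.

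\subsection*{The Complex Light Cone of a Helix}

For real $\tau$, Eq.~(\ref{helix}) gives
\begin{align*}
\pm\Im x(\tau\pm i\delta)&=\delta\,\dot x+\left(\omega^{-1}\sinh\omega\delta-\delta\right)\dot x_\perp,\\
y(\tau\pm i\delta)&=y+(\cosh\omega\delta-1)\,y_\perp\pm i\,\omega^{-1}\sinh(\omega\delta)\,\Omega y .
\end{align*}
Measure all vectors by their norm in the rest frame of $p(\tau)$, and recall that $\omega\delta=1/\gamma\le1$. In that frame:
\begin{itemize}
\item $\|\Omega\|,\|{*\Omega}\|\le2\omega\gamma$ and $\|y\|=O(\chi)\delta$. Hence $\|\Omega y\|=O(\chi)$ and $\dot x=e_0+O(\chi)$.
\item The boost stretches a transverse vector by at most $\sqrt2\,\gamma$. Hence $\|\dot x_\perp\|\le\sqrt2\,\gamma^2[1+O(\chi)]$ and $\|y_\perp\|\le\sqrt2\,\gamma^2\|y\|$.
\end{itemize}
For $0\le r\le1$ we have $\sinh r-r\le0.18\,r^3$ and $\cosh r-1\le r^2$. It follows that, for every complex $\kappa$ with $|\kappa|\le2$,
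\beq
\pm\Im(x+i\kappa y)(\tau\pm i\delta)=\delta\,(e_0+\rho),\qquad\|\rho\|\le\tfrac13+O(\chi).
\eeq
This is future timelike for small $\chi$. The cases $\kappa=\pm1$ are (\ref{tube}).

Now put $R_\kappa=(x+i\kappa y)(\tau)-(x-i\kappa y)(\sigma)$. By the helical symmetry $R_\kappa^2$ depends only on $t=\tau-\sigma$. It has no zeros on $\Im t=\pm2\delta$, since a vector with timelike imaginary part cannot be null. Within the strip it equals $V^2t^2+O(|t|)$ at large $t$. So the number of its zeros in the strip does not depend on $\kappa$.

At $\kappa=0$ we can go on to deform $x(\tau)$ linearly into $V\tau$. The imaginary parts stay timelike, because the future cone is convex. The number of zeros is therefore that of $V^2t^2$, namely two. At $\kappa=0$ they form the double zero at $t=0$.

Thus the integral (\ref{self}) around the strip, with $\kappa y$ in place of $y$ in $z$ and $\zb$, is analytic for $|\kappa|<2$. Its Taylor series in $\kappa$ is the multipole series, which therefore converges at $\kappa=1$. The same holds for the derivatives of the field. The integrand decays at least as fast as $|t|^{-3}$, so the ends of the strip contribute nothing.

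\subsection*{The Polarized Orbit}

Let $\hat t$ and $\hat b$ be the unit vectors along the time axis and the field, and put $\beta=\omega a^2$. Then
\[
\bar\phi=\tfrac i2\omega a\,\hat t,\qquad D=-i\beta\,\hat t\wedge\hat b,\qquad \partial\cdot\bar D=i\beta\,(\partial^0\hat b+\partial^3\hat t).
\]
Take $\xi=\hat t$ in (\ref{work}) and use
\[
(v\wedge w)^+\cdot(v'\wedge w')=\tfrac12\left[(v\cdot v')(w\cdot w')-(v\cdot w')(w\cdot v')-i\epsilon^{\mu\nu\rho\sigma}v_\mu w_\nu v'_\rho w'_\sigma\right].
\]
The terms containing $\dot z\cdot\partial$ are total derivatives in $t$ and drop out. What remains of the integrand is
\[
\tfrac12\Big\{(\zbd\cdot\dot z)\,\partial^0+i(\zbd\times\dot z)^3\partial^3+\beta\big[(\partial\times(\zbd-\dot z))^3-2i\Gamma\partial^3\big]\partial^0+\beta^2\big[(\partial^0)^2-(\partial^3)^2\big]\partial^0\Big\}\Phi,
\]
where cross products are formed from upper components. Here $\partial^\mu\Phi=2R^\mu/Q^2$ with $Q=R^2$. On the orbit,
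\[
R^0=\Gamma t,\qquad R^3=2ia,\qquad R_\perp^2=\ell^2,
\]
\[
\zbd\cdot\dot z=\Gamma^2-u^2\cos\omega t,\qquad(\zbd\times\dot z)^3=-u^2\sin\omega t,\qquad(R\times(\zbd-\dot z))^3=\omega\ell^2 .
\]
The terms of order $\beta^0$, $\beta^1$ and $\beta^2$ give the three terms of (\ref{polar}). The prefactor comes from $d\sigma=-dt$ and from adding the complex conjugate, the integral being real.

\end{document}
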